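\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathcal{E}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\UU}{\mathrm{U}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title{On algebraic vector bundles on punctured affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every topological vector bundle of rank at least $n-1$ on
$\C^{n+1}\setminus\{0\}$ is algebraic for a set of integers $n$ of
positive density, which contains all powers of $2$. For the other $n$ we
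obtain a subgroup of topological types of explicit index.
\end{abstract}
\maketitle

\section{Main result}

Let $X=\C^{n+1}\setminus\{0\}$, with $n\geq 3$. A topological complex
vector bundle $\e$ of rank $r$ on $X$ is determined by its clutching class
$[\e]\in\pi_{2n}(\UU(r))$. We call $\e$, and also $[\e]$, \emph{algebraic}
if $\e$ underlies an algebraic vector bundle. For a prime $p$, let $v_p$ be
the $p$-adic valuation, and put
$$n_p=n/p^{v_p(n)},\qquad \delta(n)=\prod_{p\mid n}p^{\,v_p(n_p+1)}.$$

\begin{thm}\label{thm:main}
The algebraic classes in $\pi_{2n}(\UU(r))$ include:
\begin{enumerate}
\item[(i)] a subgroup of index $\delta(n)/2$, if $r=n-1$ and $n$ is even;
\item[(ii)] a subgroup of index $2$, if $r=n-1$ and $n\geq 5$ is odd;
\item[(iii)] the whole group, if $r\geq n$, or if $(n,r)$ is $(3,2)$ or
$(5,3)$.
\end{enumerate}
In each case the subgroup is cyclic.
\end{thm}

Note that $\delta(n)=2$ exactly when $n$ is even, $n_2\equiv 1\pmod 4$,
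and $n_p\not\equiv-1\pmod p$ for each odd prime $p$ dividing $n$. This
holds for $n=4,8,10,16,26,32,34,36,40,\dots$, for every power of $2$, and
altogether for about $37\%$ of the even integers
(Remark \ref{rem:density}). In these dimensions we get a complete answer in
rank at least $n-1$.

\begin{cor}\label{cor:main}
Suppose that $\delta(n)=2$, and let $S\subset\C^{n+1}$ be a finite set.
Then every topological complex vector bundle of rank at least $n-1$ on
$\C^{n+1}\setminus S$ is algebraic.
\end{cor}

Which topological bundles on $\p^n$ are algebraic is a classical problem
\cite[Ch.~I, \S6]{oss}, solved for $n=3$ in rank $2$ by Atiyah and Rees
\cite{ar}. We are concerned with its local form, on the punctured cone over
$\p^n$. Motivic homotopy theory produces algebraic bundles on the affine
quadric $\sum x_iy_i=1$, which is an affine bundle over $X$ (see \cite{af1},
\cite{af2}), but it does not tell whether they descend to $X$. This descent
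question is raised for smooth varieties in general in
\cite[Introduction]{afh}.

The cases $r\geq n$, and $r=n-1$ with $n$ odd, only need the Euler sequence
and the null correlation bundle, and we claim no novelty for them. The main
point is (i). We know of no earlier result of this kind in rank $n-1$ for
even $n\geq 4$. The bundles that we use come from Westwick \cite{wes} and
Boralevi, Faenzi and Lella \cite{bfl}; what we add is the determination of
their topological types on $X$. We do not settle rank $n-1$ when $n\geq 5$
is odd, nor when $n$ is even and $\delta(n)>2$
(cf. Remark \ref{rem:open}).

\section{Proof of Theorem \ref{thm:main}}

Let $q:X\to\p^n$ be the projection, and let $\T$ be the cokernel of the map
$\oo_X\to\oo_X^{\oplus n+1}$ given by the coordinates. On the unit sphere,
$\T$ is associated with the principal bundle $\UU(n+1)\to S^{2n+1}$. We
shall use these results from topology.

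\begin{enumerate}
\item[(a)] $\pi_{2n}(\UU(r))=0$ for $r>n$, and $\pi_{2n}(\UU(n))$ is cyclic
of order $n!$, generated by $[\T]$ (Bott \cite{bott}).
\item[(b)] $\pi_{2n}(\UU(n-1))$ is cyclic of order $n!/2$ for even
$n\geq 4$, and is isomorphic to $\Z/n!\oplus\Z/2$ for odd $n\geq 5$
(Kervaire \cite{ker}).
\item[(c)] $\pi_6(\UU(2))=\pi_6(S^3)\cong\Z/12$, and
$\pi_{10}(\UU(3))\cong\Z/30$ (for the latter, see Mimura and Toda
\cite{mt}).
\end{enumerate}

For $r\leq n$, adding a trivial bundle of rank $n-r$ defines a homomorphism
$$\sigma:\pi_{2n}(\UU(r))\to\pi_{2n}(\UU(n))=\Z/n!,$$
where $[\T]$ is identified with $1$. Since $X$ is homotopy equivalent to
$S^{2n+1}$, every continuous map $\varphi:X\to X$ satisfies
\begin{equation}\label{eq:degree}
[\varphi^*\e]=\deg(\varphi)\,[\e].
\end{equation}

Our first step shows that it is enough to realize generators. Pull-backs by
self-maps of the cone go back to Horrocks \cite{hor} and, for unimodular
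rows, to Swan and Towber \cite{st}.

\begin{lem}[Reduction to generators]\label{lem:multiples}
If an algebraic class has finite order, then the subgroup that it generates
consists of algebraic classes.
\end{lem}

\begin{proof}
For each $d\geq 1$, the morphism
$(x_0,\dots,x_n)\mapsto(x_0^d,x_1,\dots,x_n)$ sends $X$ to itself and has
degree $d$. Now apply \eqref{eq:degree}.
\end{proof}

Next we compute $\sigma$ for bundles coming from $\p^n$. The argument is
the obstruction theory that underlies the Schwarzenberger conditions
(cf. \cite{tho}).

\begin{lem}[Reduction to a Chern class]\label{lem:chern}
Let $\e$ be a vector bundle of rank $r\leq n$ on $\p^n$ whose class in
$K$-theory is $\sum_i m_i\,\oo_{\p^n}(a_i)$, with $m_i,a_i\in\Z$. Let $c$
be the coefficient of $h^{n+1}$ in the power series
$\prod_i(1+a_ih)^{m_i}$. Then $\sigma[q^*\e]=\pm c$ in $\Z/n!$.
\end{lem}

\begin{proof}
On a finite complex of real dimension at most $2k$, every stable class of
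complex vector bundles is represented by a bundle of rank $k$, which is
unique up to isomorphism. So there is a topological bundle $\G$ of rank
$n+1$ on $\p^{n+1}$ in the stable class of
$\sum_i m_i\,\oo_{\p^{n+1}}(a_i)$, and
$$\G|_{\p^n}\cong\e\oplus\C^{n-r}\oplus\C.$$
The Euler number of $\G$ is $c_{n+1}(\G)=c$. The last summand gives a
nowhere vanishing section $s$ of $\G|_{\p^n}$.

Let $\chi:D^{2n+2}\to\p^{n+1}$ be the characteristic map of the top cell.
Its restriction to $S^{2n+1}$ is $q$. After trivializing $\chi^*\G$, the
section $q^*s$ becomes a map $\varphi:S^{2n+1}\to X$. The degree of
$\varphi$ is the obstruction to extending $s$ without zeros over the top
cell, so it equals $\pm c$. The quotient of $\chi^*\G|_{S^{2n+1}}$ by
$q^*s$ is $q^*\e\oplus\C^{n-r}$, and it is also $\varphi^*\T$. The lemma
follows from \eqref{eq:degree}.
\end{proof}

Let $V_d$ be the space of binary forms of degree $d$ in $x,y$, and regard
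$\p^n$ as the space of lines in $V_n$. The bundles below are dual to those
of \cite[Theorem 2]{bfl}. Matrices of linear forms of the same size and
constant rank were found earlier in \cite{wes}, and $m=2$ gives a Tango
bundle \cite{tan}. We include a short proof of the exact sequence.

\begin{prop}\label{prop:bundles}
For every $m\geq 2$ there is a vector bundle $\ff_m$ of rank $n-1$ on
$\p^n$ with a resolution
$$0\to\oo_{\p^n}(-m)\to V_{(m-1)n}\otimes\oo_{\p^n}(-1)\to
V_{mn-2}\otimes\oo_{\p^n}\to\ff_m\to 0.$$
Moreover $\sigma[q^*\ff_m]=\pm\gamma_m$, where
\begin{equation}\label{eq:gamma}
\gamma_m=\frac{m-1}{n+1}\binom{mn}{n}=\frac1n\binom{mn}{n+1}.
\end{equation}
\end{prop}

\begin{proof}
At the point defined by $0\neq f\in V_n$, let the first map be given by
$f^{m-1}$, and the second by $g\mapsto J(f,g)=f_xg_y-f_yg_x$. Euler's
identity gives
$$y\,J(f,g)=n\bigl((m-1)f_xg-fg_x\bigr)
=-nf^{m}\,\frac{\partial}{\partial x}\Bigl(\frac{g}{f^{m-1}}\Bigr).$$
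The function $g/f^{m-1}$ is homogeneous of degree $0$, so $J(f,g)=0$ if and
only if $g$ is a scalar multiple of $f^{m-1}$. Hence the sequence is exact
on every fibre, and the cokernel $\ff_m$ is locally free of rank
$(mn-1)-(m-1)n=n-1$.

The power series of Lemma \ref{lem:chern} is $(1-mh)(1-h)^{-(m-1)n-1}$.
Its coefficient of $h^{n+1}$ is
\[
\binom{mn+1}{n+1}-m\binom{mn}{n}
=\Bigl(\frac{mn+1}{n+1}-m\Bigr)\binom{mn}{n}=-\gamma_m.\qedhere
\]
\end{proof}

It remains to choose $m$ so that the order of $\gamma_m$ in $\Z/n!$ is as
large as possible.

\begin{prop}\label{prop:arithmetic}
The integer $\delta(n)$ divides $n!$ and every $\gamma_m$. There are
infinitely many $m\geq 2$ with $\gcd(\gamma_m,n!)=\delta(n)$.
\end{prop}

\begin{proof}
If $p\mid n$ then $n_p+1\leq n$, so $v_p(n_p+1)\leq v_p(n!)$. Thus
$\delta(n)$ divides $n!$. We claim that, for every prime $p$ and every
$m\geq 2$,
\begin{equation}\label{eq:valuation}
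v_p(\gamma_m)=v_p(\delta(n))+v_p\binom{mn_p}{n_p+1}.
\end{equation}
If $p\nmid n$, then $n_p=n$ and $v_p(\delta(n))=0$, so the claim follows
from the second expression in \eqref{eq:gamma}.

Suppose that $p\mid n$. By Kummer's theorem, $v_p\binom{mn}{n}$ is the
number of carries when $n$ and $(m-1)n$ are added in base $p$. This number
is unchanged if both summands are divided by $p^{v_p(n)}$. As $p\nmid n+1$,
the first expression in \eqref{eq:gamma} yields
$$v_p(\gamma_m)=v_p(m-1)+v_p\binom{mn_p}{n_p}.$$
Since $p\nmid n_p$, the claim now follows from the identity
$$(m-1)\,n_p\binom{mn_p}{n_p}=(n_p+1)\binom{mn_p}{n_p+1}.$$
In particular, $\delta(n)$ divides $\gamma_m$.

For each prime $p\leq n$, fix $s_p$ with $p^{s_p}>n_p+1$. By the Chinese
remainder theorem, infinitely many $m\geq 2$ satisfy
$$mn_p\equiv-1\pmod{p^{s_p}}\qquad\text{for all primes }p\leq n.$$
For such $m$, the last $s_p$ digits of $mn_p$ in base $p$ are all equal to
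$p-1$, while $n_p+1$ has at most $s_p$ digits. By Lucas' theorem, $p$ does
not divide $\binom{mn_p}{n_p+1}$. So \eqref{eq:valuation} gives
$v_p(\gamma_m)=v_p(\delta(n))$ for all $p\leq n$, that is,
$\gcd(\gamma_m,n!)=\delta(n)$.
\end{proof}

Two further bundles take care of the odd values of $n$.

\begin{prop}\label{prop:odd}
Let $n$ be odd, and let $\nn$ be a null correlation bundle on $\p^n$. Then
$\sigma[q^*\nn]=\pm1$. If $n=5$ and $\hh$ is Horrocks' bundle of rank $3$,
then $\sigma[q^*\hh]$ has order $30$.
\end{prop}

\begin{proof}
The bundle $\nn$ has rank $n-1$ and is the cohomology of a monad
$$\oo_{\p^n}(-1)\to\oo_{\p^n}^{\oplus n+1}\to\oo_{\p^n}(1).$$
The series of Lemma \ref{lem:chern} is $(1-h^2)^{-1}$, in which $h^{n+1}$
has coefficient $1$.

For $n=5$, write $\wedge^2\nn=\oo_{\p^5}\oplus\mathcal B$. The bundle $\hh$
is the cohomology of a monad
$\oo_{\p^5}(-1)\to\mathcal B\to\oo_{\p^5}(1)$ (see \cite{hor} and
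\cite{ao}). Denote by $L$ the class of $\oo_{\p^5}(1)$ in $K$-theory. From
$\nn=6-L-L^{-1}$ we obtain
$$\wedge^2\nn=16-6(L+L^{-1})+L^2+L^{-2},\qquad
\hh=15-7(L+L^{-1})+L^2+L^{-2}.$$
The corresponding series is
$$(1-4h^2)(1-h^2)^{-7}=1+3h^2-28h^6+\cdots,$$
and $28$ has order $30$ in $\Z/120$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:multiples}, in each case we need one algebraic class that
generates a subgroup of the stated index.

Let $n$ be even and $r=n-1$. The fibration $\UU(n)\to S^{2n-1}$ gives an
exact sequence
$$\pi_{2n}(\UU(n-1))\xrightarrow{\ \sigma\ }\Z/n!\to
\pi_{2n}(S^{2n-1})=\Z/2.$$
So the image of $\sigma$ has at least $n!/2$ elements, and $\sigma$ is
injective by (b). Take $m$ with $\gcd(\gamma_m,n!)=\delta(n)$, as in
Proposition \ref{prop:arithmetic}. By Proposition \ref{prop:bundles}, the
class $[q^*\ff_m]$ has order $n!/\delta(n)$ in a group of order $n!/2$.
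This proves (i).

Let $n\geq 5$ be odd and $r=n-1$. By Proposition \ref{prop:odd}, the order
of $[q^*\nn]$ is a multiple of $n!$. By (b), the group has exponent $n!$
and order $2\cdot n!$. This proves (ii).

For $r\geq n$, assertion (iii) follows from (a), because $\T$ is algebraic.
If $(n,r)=(3,2)$, the class $[q^*\nn]\in\Z/12$ maps to a generator of
$\Z/6$. It is therefore divisible neither by $2$ nor by $3$, so it is a
generator. If $(n,r)=(5,3)$, then $[q^*\hh]$ is a generator by (c) and
Proposition \ref{prop:odd}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We may assume that $S=\{P_1,\dots,P_k\}$ is not empty. Then
$\C^{n+1}\setminus S$ is homotopy equivalent to a wedge of $k$ spheres of
dimension $2n+1$. Since $B\UU(r)$ is simply connected, a topological bundle
$\e$ of rank $r$ is determined by its classes
$\alpha_i\in\pi_{2n}(\UU(r))$ on small spheres around the $P_i$. For
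$r\geq n-1$, Theorem \ref{thm:main} provides an algebraic bundle $\ff$ on
$X$ whose class generates this finite group. Write $\alpha_i=d_i[\ff]$ with
$d_i\geq 1$.

Choose linear coordinates for which the numbers $a_i=x_0(P_i)$ are
distinct, and polynomials $u_j$ in one variable with $u_j(a_i)=x_j(P_i)$.
The polynomial map
$$\varphi=\Bigl(\prod_i(x_0-a_i)^{d_i},\ x_1-u_1(x_0),\ \dots,\
x_n-u_n(x_0)\Bigr)$$
has zero set $S$ and local degree $d_i$ at $P_i$. Hence the algebraic
bundle $\varphi^*\ff$ is topologically isomorphic to $\e$.
\end{proof}

\begin{rem}\label{rem:tango}
Tango bundles alone would not suffice. For $m=2$, the number $\gamma_m$ is
the $n$-th Catalan number. When $n=8$ it equals $1430$, so $[q^*\ff_2]$
generates a subgroup of index $5$ of $\pi_{16}(\UU(7))$. By
\eqref{eq:degree}, all pull-backs by self-maps of $X$ stay in that
subgroup, including those that give the weighted Tango bundles of
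\cite{cas}. On the other hand,
$\gamma_3=2\cdot11\cdot17\cdot19\cdot23$, so $[q^*\ff_3]$ is a generator.
\end{rem}

\begin{rem}\label{rem:density}
Half of the even integers satisfy $n_2\equiv1\pmod 4$. An odd prime $p$
excludes the integers $p^e(jp-1)$ with $e,j\geq 1$. These have density
$1/(p(p-1))$, and at most $2B/(p(p-1))$ of them lie below $B$. Conditions
at distinct primes are independent by the Chinese remainder theorem, and
the last estimate lets us pass to the infinite product. So the proportion
of even $n$ with $\delta(n)=2$ is Artin's constant
$$\prod_p\Bigl(1-\frac1{p(p-1)}\Bigr)=0.3739\dots$$
\end{rem}

\begin{rem}\label{rem:open}
For every $n$, Theorem \ref{thm:main} shows that each class in
$\pi_{2n}(\UU(n-1))$ of order prime to $2n$ is algebraic. For even $n$,
Proposition \ref{prop:arithmetic} shows that the bundles $\ff_m$ and their
pull-backs give nothing outside the subgroup in (i). The first even case
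left undecided is $n=6$, where this subgroup has index $6$ in
$\pi_{12}(\UU(5))\cong\Z/360$. We do not know whether the remaining classes
are algebraic.
\end{rem}

\end{document}
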